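\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\subjclass{Primary 46G20; Secondary 46J15, 32A38, 32A15}

\title{A corona theorem for all Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a corona theorem that holds in every complex Banach space. If $k$ analytic functions on the unit ball satisfy $\delta\le\max|f_i|\le 1$, then $\sum f_ig_i=1$ has a bounded analytic solution on a concentric ball of radius $c_k(\log\frac4\delta)^{-k}$, with an explicit bound that does not depend on the space. It follows that H\"ormander's corona theorem holds for entire functions of order zero on every Banach space. An example on an $\ell_1$ sum of finite dimensional spaces shows that a power of $\log\frac1\delta$ must be lost in the radius, and that H\"ormander's theorem fails for functions of exponential type.
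\end{abstract}

\maketitle

\section{Introduction}

The corona problem asks whether analytic functions $f_1,\dots,f_k$ that are nowhere simultaneously small admit an analytic solution of
\begin{equation}\label{bezout}
f_1g_1+\dots+f_kg_k=1
\end{equation}
with the same kind of bounds as the data. Carleson \cite{C} solved it for bounded functions on the disk in 1962, a year after I.~J.~Schark \cite{IJS} had obtained the weaker cluster value theorem. In 1967 H\"ormander \cite{H} proved a corona theorem for entire functions of finite order on $\mathbb{C}^n$. For bounded data on a ball in $\mathbb{C}^n$ his method gives solutions that are bounded on each smaller ball, with bounds depending on $n$. Pan, Wang and Yu \cite{PWY} have recently shown that for $n\ge2$ there may be no solution that is bounded on the whole Euclidean ball or polydisk. In infinite dimensions most of the work has concerned the cluster value problem. It was taken up by Aron, Carando, Gamelin, Lassalle and Maestre \cite{ACGLM}, and Johnson and Ortega Castillo \cite{JO} reduced it to $\ell_1$ sums of finite dimensional spaces.

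\medskip

The earlier results for arbitrary Banach spaces that are closest to ours concern polynomials. Aron, Cole and Gamelin \cite[Corollary 4.7]{ACG} proved that every character of the algebra $H_b(X)$ agrees on the polynomials with a limit of evaluations along a possibly unbounded net. Zagorodnyuk \cite{Z} proved that continuous polynomials with no common zero in the whole space admit a polynomial solution of \eqref{bezout}. Neither result carries an estimate. The corona problem for $H_b(X)$, which asks how far the first of them extends beyond polynomials, is discussed in \cite[Section 2]{CGMS}.

\medskip

Here we solve \eqref{bezout}, with estimates, on an arbitrary Banach space. Suppose that $\delta\le\max_i|f_i|\le1$ on the unit ball. Schwarz' Lemma gives a solution on the ball of radius $\delta$. We obtain an exponential improvement (Theorem \ref{main}): if
$$N=k\,\lceil \log_2(4/\delta)\rceil^{k},$$
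then there is a solution bounded by $e^{6N}$ on the ball of radius $1/(12N)$. Neither separability nor any approximation property is assumed, and in finite dimensions the constants are independent of the dimension and of the norm. The proof rests on a dimension free Nullstellensatz for polynomials on a ball (Theorem \ref{poly}). We deduce that on every Banach space the corona theorem holds in the algebra of entire functions of order zero, and more generally for $k$ entire functions of order less than $1/k$ (Theorem \ref{entire}).

\medskip

Restrictions of this kind are necessary. On an $\ell_1$ sum of finite dimensional spaces we construct three entire functions of exponential type that satisfy H\"ormander's condition, although \eqref{bezout} has no bounded solution on any ball $rB$ with $r>1$ (Theorem \ref{example}). Hence for $k\ge 3$ and small $\delta$, the largest radius on which the corona problem can be solved in all Banach spaces lies between
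$$c_k\,(\log\tfrac1\delta)^{-k}\qquad\text{and}\qquad C\,(\log\tfrac1\delta)^{-1}.$$
We do not determine the exact exponent.

\medskip

Throughout, $X$ is a complex Banach space, $B=B_X$ is its open unit ball, $k\ge2$, and polynomials are continuous. We write $H^\infty(U)$ for the bounded analytic functions on an open set $U$, and $H_b(X)$ for the entire functions that are bounded on bounded sets. The algebra $A_u(B)$ consists of the uniformly continuous members of $H^\infty(B)$. It is the closure of the polynomials, and it contains the restriction of $H^\infty(rB)$ when $r>1$. A function $h$ on $X$, analytic or not, has \emph{order at most} $\sigma$ if for each $\sigma'>\sigma$ there is $C$ with $|h(x)|\le \exp\big(C(1+\|x\|)^{\sigma'}\big)$ for all $x$. Our general reference is \cite{M}.

\section{Solution of the corona problem on a smaller ball and for entire functions of small order}

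We treat polynomials first. The plan is to restrict them to a family of parallel affine subspaces of dimension $k-1$ and take their resultant, which belongs to the ideal they generate. The resultant might vanish because of common zeros far outside the ball. We exclude this by choosing the direction of the subspaces so that the resultant is almost maximal.

\medskip

We use the following classical facts about the resultant $\Res(F_1,\dots,F_k)$ of $k$ homogeneous forms of degree $d\ge1$ in $t=(t_1,\dots,t_k)$; see \cite[Chapter 13]{GKZ} and \cite{J}.
\begin{enumerate}
\item[(R1)] $\Res$ is a polynomial in the coefficients of the forms. It vanishes exactly when they have a common zero in $\mathbb{C}^k\setminus\{0\}$.
\item[(R2)] It is homogeneous of degree $d^{k-1}$ in the coefficients of each form, and $\Res(t_1^d,\dots,t_k^d)=1$.
\item[(R3)] Replacing one variable $t_j$ by $\lambda t_j$ in all the forms multiplies $\Res$ by $\lambda^{d^k}$.
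\item[(R4)] Adding a scalar multiple of one form to another does not change $\Res$.
\end{enumerate}

Elimination theory has been a tool in the effective Nullstellensatz since the work of Brownawell \cite{B}. Of the two lemmas below, the first is a version of a known estimate (compare \cite{So}). The second says that a polynomial has no zeros near a point where it is almost maximal, an idea familiar from polynomial plank theorems \cite{GKP}.

\begin{lm}\label{resbound}
If $F_1,\dots,F_k$ are forms of degree $d$ that are bounded by $M$ on the closed unit polydisk, then $|\Res(F_1,\dots,F_k)|\le M^{kd^{k-1}}$.
\end{lm}

\begin{proof}
By (R2), $\chi(\lambda)=\Res(F_1+\lambda t_1^d,\dots,F_k+\lambda t_k^d)$ is a monic polynomial of degree $kd^{k-1}$. If $\chi(\lambda)=0$, then by (R1) there is $t$ with $\max_j|t_j|=1$ and $F_i(t)=-\lambda t_i^d$ for all $i$. Taking $i$ with $|t_i|=1$ gives $|\lambda|\le M$. Since $|\chi(0)|$ is the product of the moduli of the roots, the lemma follows.
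\end{proof}

\begin{lm}\label{zerofree}
Let $p$ be a polynomial of degree at most $D$ on $X$, where $D\ge1$, and suppose that $|p|\le M$ on $\rho\overline B$. If $\|v\|\le\rho$ and $|p(v)|>eM/3$, then $p(v+h)\ne0$ whenever $\|h\|\le\rho/(3D)$.
\end{lm}

\begin{proof}
For $\|y\|\le\rho$, the polynomial $\zeta^Dp(y/\zeta)$ is bounded by $M$ on the unit circle. By the maximum principle, $|p(\lambda y)|\le\lambda^DM$ for $\lambda\ge1$. Hence $|p|\le eM$ on $(1+1/D)\rho\overline B$, and $g(\zeta)=p(v+3\zeta h)$ is bounded by $eM$ on the unit disk. If $g(1/3)$ were zero, Schwarz' Lemma would give $|g(0)|\le eM/3$.
\end{proof}

\begin{thm}\label{poly}
Let $X$ be a Banach space, $d\ge1$ and $\delta>0$. Let $P_1,\dots,P_k$ be polynomials of degree at most $d$ with $\delta\le\max_i|P_i|\le1$ on $B$. Then there are uniformly continuous analytic functions $g_1,\dots,g_k$ on $(6kd^k)^{-1}B$ such that
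$$\sum_{i=1}^k P_ig_i=1\qquad\text{and}\qquad |g_i|\le(5/\delta)^{3kd^{k-1}}.$$
\end{thm}

\begin{proof}
Put $m=kd^{k-1}$ and $r=1/(3kd^k)$, and number the polynomials so that $|P_k(0)|\ge\delta$. Let $\widetilde P_i(s,y)=s^dP_i(y/s)$, a homogeneous polynomial of degree $d$ on $\mathbb{C}\times X$. For $x\in X$ and $v=(v_1,\dots,v_{k-1})\in X^{k-1}$ define forms on $\mathbb{C}^k$ by
$$F_i^{x,v}(t)=\widetilde P_i\Big(t_k,\;t_kx+\sum_{j<k}t_jv_j\Big)+\epsilon_it_i^d,$$
where $\epsilon_1=\dots=\epsilon_{k-1}=\delta/2$ and $\epsilon_k=0$. Then
$$\Delta(x,v)=\Res(F_1^{x,v},\dots,F_k^{x,v})$$
is a polynomial on $X^k$.

\medskip

\textbf{Step 1} We choose $v$.

\medskip

The coefficient of $t^\alpha$ in $F_i^{0,v}$ has degree at most $\alpha_j$ in $v_j$. By (R3), in each monomial of $\Res$ the indices $\alpha_j$ of the coefficients that occur add up to $d^k$. So $\Delta(0,v)$ has degree at most $d^k$ in each $v_j$.

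We have $F_i^{0,0}=P_i(0)t_k^d+\epsilon_it_i^d$, so (R4) and (R2) give
$$|\Delta(0,0)|=\big((\delta/2)^{k-1}|P_k(0)|\big)^{d^{k-1}}\ge(\delta/2)^m .$$
Let $M$ be the supremum of $|\Delta(0,v)|$ over all $v$ with $\max_j\|v_j\|\le1/k$. Since $e<3$, we can fix such a $v$ with
\begin{equation}\label{choice}
|\Delta(0,v)|>eM/3\qquad\text{and}\qquad|\Delta(0,v)|\ge(\delta/2)^m .
\end{equation}
By Lemma \ref{zerofree} with $\rho=1/k$ and $D=d^k$, we have $\Delta(0,v')\neq0$ whenever $v'$ is obtained from $v$ by adding a vector of norm at most $r$ to one of its entries.

\medskip

\textbf{Step 2} We show that $\Delta(x,v)\ne0$ for $\|x\|\le r$.

\medskip

Otherwise the forms $F_i^{x,v}$ have a common zero $t$ with $\max_j|t_j|=1$. If $|t_k|=1$, then the point
\begin{equation}\label{point}
y=x+\sum_{j<k}(t_j/t_k)v_j
\end{equation}
has norm at most $r+(k-1)/k<1$, and $|P_i(y)|\le\delta/2$ for all $i$. This contradicts the hypothesis.

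So $|t_j|=1$ for some $j<k$. Let $v'$ be obtained from $v$ by adding $(t_k/t_j)x$ to $v_j$. Then
$$t_kx+\sum_{l<k}t_lv_l=\sum_{l<k}t_lv'_l ,$$
and therefore $F_i^{0,v'}(t)=F_i^{x,v}(t)=0$ for all $i$. Thus $\Delta(0,v')=0$, which contradicts Step 1.

\medskip

\textbf{Step 3} We bound $\Delta(x,v)$ from below.

\medskip

Let $\|x\|\le r$. When $t$ lies on the torus, the point \eqref{point} belongs to $B$. Hence $|F_i^{x,v}|\le3/2$ on the torus, and so on the closed polydisk. Lemma \ref{resbound} gives $|\Delta(x,v)|\le(3/2)^m$.

Now let $\|x\|\le r/2$. By Step 2, the function
$$u(\zeta)=m\log(3/2)-\log|\Delta(2\zeta x,v)|$$
is harmonic and nonnegative on the unit disk. By \eqref{choice}, $u(0)\le m\log(3/\delta)$. Harnack's inequality $u(1/2)\le3u(0)$ then yields
\begin{equation}\label{lower}
|\Delta(x,v)|\ge(\delta/3)^{3m}\qquad(\|x\|\le r/2).
\end{equation}

\medskip

\textbf{Step 4} We write $\Delta(\cdot,v)$ as a combination of the $P_i$.

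\medskip

For $w\in\mathbb{C}^k$ let
$$\Gamma(x,w)=\Res(F_1^{x,v}-w_1t_k^d,\dots,F_k^{x,v}-w_kt_k^d),$$
and write $P=(P_1,\dots,P_k)$. When $w=P(x)$, all these forms vanish at $(0,\dots,0,1)$. So $\Gamma(x,P(x))=0$, while $\Gamma(x,0)=\Delta(x,v)$. It follows that
$$\Delta(x,v)=\sum_{i=1}^kP_i(x)Q_i(x),\qquad\text{where}\quad Q_i(x)=-\int_0^1\frac{\partial\Gamma}{\partial w_i}(x,sP(x))\,ds .$$
Each $Q_i$ is a polynomial. By Lemma \ref{resbound}, $|\Gamma(x,w)|\le(7/2)^m$ if $\|x\|\le r$ and $\max_i|w_i|\le2$. Cauchy's inequality gives $|Q_i|\le(7/2)^m$ on $rB$.

Put $g_i=Q_i/\Delta(\cdot,v)$. By \eqref{lower}, these functions are analytic and uniformly continuous on $(r/2)B$, where they are bounded by $(7/2)^m(3/\delta)^{3m}\le(5/\delta)^{3m}$.
\end{proof}

The bound in Theorem \ref{poly} is too large to absorb the error made by truncating a Taylor series. To pass to bounded analytic functions we instead regard the errors as new variables. This costs nothing, because the constants do not depend on the space.

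\begin{thm}\label{main}
Let $X$ be a Banach space and $\delta>0$. Let $f_1,\dots,f_k$ be analytic functions with $\delta\le\max_i|f_i|\le1$ on $B$, and put $N=k\lceil\log_2(4/\delta)\rceil^k$. Then there are analytic functions $g_1,\dots,g_k$ on $(12N)^{-1}B$ such that
$$\sum_{i=1}^kf_ig_i=1\qquad\text{and}\qquad|g_i|\le e^{6N}.$$
\end{thm}

\begin{proof}
Let $d=\lceil\log_2(4/\delta)\rceil$, so that $d\ge2$ and $2^{-d}\le\delta/4$. Let $T_i$ be the Taylor polynomial of degree $d$ at $0$ of $x\mapsto f_i(x/2)$. By Cauchy's inequality, for $x\in B$,
$$|f_i(x/2)-T_i(x)|\le\sum_{l>d}(\|x\|/2)^l\le\frac\delta4\|x\| .$$
So the analytic map $\omega:B\to\ell_\infty^k$ with coordinates $\omega_i(x)=\frac4\delta\big(f_i(x/2)-T_i(x)\big)$ satisfies $\|\omega(x)\|\le\|x\|$.

\medskip

On $Y=X\oplus_\infty\ell_\infty^k$ consider the polynomials
$$P_i(x,w)=\tfrac12\big(T_i(x)+\tfrac\delta4w_i\big).$$
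On $B_Y$ we have $|2P_i(x,w)-f_i(x/2)|\le\delta/2$, and hence $2^{-d}\le\max_i|P_i|\le1$. Theorem \ref{poly} gives analytic functions $G_i$ on $(6N)^{-1}B_Y$ with $\sum P_iG_i=1$ and
$$|G_i|\le(5\cdot2^d)^{3kd^{k-1}}\le (e^{2d})^{3kd^{k-1}}=e^{6N}.$$
Since $P_i(x,\omega(x))=\frac12f_i(x/2)$, the functions $g_i(x)=\frac12G_i(2x,\omega(2x))$ have the required properties.
\end{proof}

The radius that is lost in Theorem \ref{main} is small enough that, for entire functions of slow growth, we get solutions on arbitrarily large balls. They can be patched together by the usual Mittag-Leffler argument.

\begin{thm}\label{entire}
Let $X$ be a Banach space and $0\le\sigma<1/k$. Let $f_1,\dots,f_k$ be entire functions on $X$ without common zeros, and suppose that each $f_i$ and $1/\max_i|f_i|$ have order at most $\sigma$. Then \eqref{bezout} has a solution in entire functions of order at most $\tau=k\sigma/(1-k\sigma)$.

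In particular, finitely many entire functions $f_i$ of order zero generate the algebra of entire functions of order zero as an ideal if and only if they have no common zero and $1/\max_i|f_i|$ has order zero.
\end{thm}

\begin{proof}
Below, $\tau'$ is an arbitrary number greater than $\tau$. The constants $c,C>0$ may depend on $\tau'$ and on the $f_i$.

\medskip

\textbf{Step 1} We solve \eqref{bezout} on large balls.

\medskip

Take $\sigma'\in(\sigma,1/k)$ with $\tau'=k\sigma'/(1-k\sigma')$. For $R\ge1$, apply Theorem \ref{main} to the functions $\exp(-CR^{\sigma'})f_i(Rx)$ with $\delta=\exp(-2CR^{\sigma'})$. The number $N$ is at most a constant times $R^{k\sigma'}$. So \eqref{bezout} has a solution on $cR^{1-k\sigma'}B$ that is bounded by $\exp(CR^{k\sigma'})$. Consequently, for each $l\ge1$ there is a solution on $2^lB$ that is bounded by $\exp(C2^{l\tau'})$.

For each $l$, fix a solution $g^l=(g^l_1,\dots,g^l_k)$ on $2^lB$ whose supremum norm is at most twice the infimum over all solutions on that ball. This choice does not depend on $\tau'$, and $|g_i^l|\le\exp(C2^{l\tau'})$ for every $\tau'$.

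\medskip

\textbf{Step 2} We patch these solutions.

\medskip

On $2^lB$ let $a^l_{ij}=g_i^{l+1}g_j^l-g_j^{l+1}g_i^l$. This matrix is antisymmetric, and
$$\sum_ja^l_{ij}f_j=g_i^{l+1}-g_i^l .$$
Let $m_l$ be the least positive integer such that $|a^l_{ij}|\le2^{m_l-l}$ on $2^lB$ for all $i,j$. Then $m_l\le C2^{l\tau'}$. The Taylor polynomials $p^l_{ij}$ of degree $m_l$ of the $a^l_{ij}$ also form an antisymmetric matrix, and $|a^l_{ij}-p^l_{ij}|\le2^{-l}$ on $2^{l-1}B$. On $2^{n-1}B$ put
\begin{equation}\label{patch}
g_i=g_i^n-\sum_{l<n}\sum_jp^l_{ij}f_j+\sum_{l\ge n}\sum_j(a^l_{ij}-p^l_{ij})f_j .
\end{equation}
The series converges uniformly there, and the right side is unchanged when $n$ is replaced by $n+1$. So the $g_i$ are entire. They satisfy \eqref{bezout} by antisymmetry.

For $l<n$, Cauchy's inequality shows that on $2^{n-1}B$
$$|p^l_{ij}|\le(m_l+1)2^{(n-l)m_l}\le2^{(n-l+1)m_l}\le\exp(C2^{n\tau'}),$$
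because $(n-l+1)2^{-(n-l)\tau'}$ is bounded. Since also $\sigma\le\tau$, formula \eqref{patch} gives $|g_i|\le\exp(C2^{n\tau'})$ on $2^{n-1}B$. Hence $g_i$ has order at most $\tau$.

\medskip

The last assertion is the case $\sigma=0$, together with the inequality $1/\max_i|f_i|\le\sum_i|g_i|$, which follows from \eqref{bezout}.
\end{proof}

\begin{re}\label{spectrum}
Theorem \ref{poly} locates the points in the theorem of Aron, Cole and Gamelin. \textit{If $\varphi$ is a character of $A_u(B)$ and $P=(P_1,\dots,P_k)$ has degree at most $d$, then $(\varphi(P_1),\dots,\varphi(P_k))$ lies in the closure of $P(6kd^kB)$.} Indeed, otherwise Theorem \ref{poly}, after rescaling, gives $g_i\in A_u(B)$ with $\sum(P_i-\varphi(P_i))g_i=1$, and applying $\varphi$ yields $0=1$.
\end{re}

\begin{re}
In the same way, Theorem \ref{entire} takes their theorem beyond polynomials. \textit{For every Banach space $X$ and every character $\varphi$ of $H_b(X)$, there is a net $(x_\alpha)$ in $X$ such that $f(x_\alpha)\to\varphi(f)$ for all entire functions $f$ of order zero.} If there were no such net, then $\max_i|f_i-\varphi(f_i)|$ would be bounded away from zero on $X$ for finitely many $f_i$ of order zero, and the functions $f_i-\varphi(f_i)$ would generate $H_b(X)$ as an ideal.
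\end{re}

\section{Failure at exponential type on an $\ell_1$ sum of finite dimensional spaces}

We now show that the restrictions in Theorems \ref{main} and \ref{entire} cannot be removed. We construct points $x_p$ in a closed unit ball at which the data take the values $(0,z_p,0)$, where $z_p$ is a root of unity, and we arrange that $1/z_p$ is uncorrelated with all polynomials of low degree in $x_p$. Averaging over roots of unity to obstruct \eqref{bezout} goes back to Cole's example on a Riemann surface \cite[Chapter 4]{G}. Our use of polynomials over a finite field is borrowed from Shamir's secret sharing scheme \cite{Sh}.

\medskip

Fix $n\ge3$. For a finite set $S$ and $\xi,\eta\in\ell_1(S)$ let
$$\Phi=\prod_{v\in S}(1-\xi_v).$$
Let $\Phi_v$ be this product with the factor of index $v$ omitted, and $\Phi_{vw}$ the product with the factors of indices $v$ and $w$ omitted. Define further functions of $(\xi,\eta)$ by
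$$\Psi=\sum_v\eta_v\Phi_v,\qquad\Theta=\sum_v\xi_v^2\Phi_v^2,\qquad\beta=\sum_v\eta_v^{n-1}\Phi_v,$$
$$\alpha=\sum_v(\xi_v^2+\dots+\xi_v^{n-1})\Phi_v-\sum_{v\ne w}\eta_v\eta_w^{n-1}\Phi_{vw}.$$
If $\|\xi\|,\|\eta\|\le r$, then all the products are bounded by $e^r$, and
\begin{equation}\label{sizes}
|\Phi-1|\le e^r-1,\qquad|\Psi|\le re^r,\qquad|\alpha|,|\beta|\le n!\,re^{2r}.
\end{equation}

\begin{lm}\label{identity}
Suppose that $\|\xi\|\le r$ and $\eta_v=z_v\xi_v$, where $z_v^n=1$ for all $v$. Then
$$\Theta=\alpha\Phi+\beta\Psi\qquad\text{and}\qquad|\Theta|\le re^{2r}(|\Phi|+|\Psi|).$$
\end{lm}

\begin{proof}
We have $\Phi=(1-\xi_v)\Phi_v$, and $\Phi_v\Phi_w=\Phi\Phi_{vw}$ for $v\ne w$. Therefore
$$\alpha\Phi+\beta\Psi=\sum_v(\xi_v^2-\xi_v^n+\eta_v^n)\Phi_v^2=\Theta .$$
Put $\zeta_v=\overline{z_v}\xi_v$, so that $\eta_v\zeta_v=\xi_v^2$. The same relations give
$$\Theta=\Psi\sum_w\zeta_w\Phi_w-\Phi\sum_{v\ne w}\eta_v\zeta_w\Phi_{vw}.$$
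Hence $|\Theta|\le re^r|\Psi|+r^2e^r|\Phi|$, which implies the inequality.
\end{proof}

For a map $\pi:S\to S'$ between finite sets, define $\pi_*:\ell_1(S)\to\ell_1(S')$ by $(\pi_*\xi)_v=\sum_{\pi(p)=v}\xi_p$. This operator is a contraction.

\begin{lm}\label{merge}
Let $\Lambda$ be one of $\Phi,\Psi,\alpha,\beta$. Put $s_p=|\xi_p|+|\eta_p|$ and $s=\sum_ps_p$. Then
$$|\Lambda(\pi_*\xi,\pi_*\eta)-\Lambda(\xi,\eta)|\le2\,n!\,e^{2s+4}\sum s_ps_{p'},$$
where the sum is over the unordered pairs of distinct $p,p'\in S$ with $\pi(p)=\pi(p')$.
\end{lm}

\begin{proof}
Regard $\Lambda$ as a function of the entries $(\xi_p,\eta_p)\in\ell_1^2$. It is symmetric, it is not affected by entries equal to zero, and $|\Lambda|\le n!\,e^{2s}$.

We first replace two nonzero entries $a,b$ by their sum and keep the others fixed. The entire function
$$D(\lambda,\mu)=\Lambda(\lambda a+\mu b,0,\dots)-\Lambda(\lambda a,\mu b,\dots)$$
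vanishes when $\lambda\mu=0$. It is bounded by $2\,n!\,e^{2s+4}$ for $|\lambda|\le1+1/\|a\|$ and $|\mu|\le1+1/\|b\|$. The maximum principle, applied to $D/(\lambda\mu)$, gives
$$|D(1,1)|\le2\,n!\,e^{2s+4}\|a\|\,\|b\| .$$

We can pass from $(\xi,\eta)$ to $(\pi_*\xi,\pi_*\eta)$ by a sequence of such replacements, none of which increases $s$. If $a$ and $b$ are the sums of the original entries over disjoint subsets $I$ and $J$ of a fiber of $\pi$, then $\|a\|\,\|b\|\le\sum_{p\in I,\,p'\in J}s_ps_{p'}$. Each pair in a fiber occurs in only one replacement, so adding the estimates proves the lemma.
\end{proof}

Choose a prime $q=q_n>n$ so large that
\begin{equation}\label{eps}
\epsilon:=\frac{4e^4\,n\cdot n!}{q}\le\frac1{12\,(n!)^{12}} .
\end{equation}
Let $S_n$ be the set of polynomials
$$p(u)=ju^n+c_{n-1}u^{n-1}+\dots+c_0$$
over the field $\mathbb{F}_q$, where $j\in\{0,\dots,n-1\}$ and the $c_l$ are arbitrary. Put $z_p=e^{2\pi ij/n}$. For $u\in\mathbb{F}_q$ let $\pi^u:S_n\to\mathbb{F}_q$ be evaluation at $u$. For $t\in\ell_1(S_n)$ write $zt=(z_pt_p)_p$, and let
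$$Lt=\big(\pi^u_*t,\;\pi^u_*(zt)\big)_{u\in\mathbb{F}_q}.$$
Let $X_n$ be the range of $L$, with the quotient norm. Thus an element $x$ of $X_n$ is a family $(x^u)_{u\in\mathbb{F}_q}$ of pairs of vectors in $\ell_1(\mathbb{F}_q)$, each of norm at most $\|x\|$. Let $x_p\in X_n$ be the image of the unit vector with index $p$, so that $\|x_p\|\le1$.

\begin{lm}\label{block}
The space $X_n$ has the following properties.
\begin{enumerate}
\item[(a)] $\sum_{p\in S_n}z_pG(x_p)=0$ for every polynomial $G$ on $X_n$ of degree at most $n-2$.
\item[(b)] There are entire functions $E_n,F_n,H_n$ on $X_n$ that take the values $0,z_p,1$, respectively, at each $x_p$, and such that for $r=\|x\|$ and every $R\ge r$,
\begin{gather}
|E_n(x)-1|\le e^r-1,\qquad|F_n(x)|\le re^r,\label{EF}\\
|H_n(x)|\le re^{3R}\big(|E_n(x)|+|F_n(x)|\big)+\tfrac12re^{-3R}.\label{Hn}
\end{gather}
\end{enumerate}
\end{lm}

\begin{proof}
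(a) The coordinates of $x_p$ are the numbers $1_{\{p(u)=v\}}$ and $z_p1_{\{p(u)=v\}}$, where $u,v\in\mathbb{F}_q$. So $z_pG(x_p)$ is a linear combination of functions $z_p^{\,l}\psi(p)$, where $1\le l\le n-1$ and $\psi$ depends only on the values of $p$ at a fixed set of at most $n-2$ points. By Lagrange interpolation, for each fixed $j$ these values are uniformly distributed as $c_0,\dots,c_{n-1}$ vary. Hence $\sum_pz_p^{\,l}\psi(p)$ is a multiple of $\sum_{j=0}^{n-1}e^{2\pi ijl/n}=0$.

\medskip

(b) For $\Lambda\in\{\Phi,\Psi,\alpha,\beta\}$ let $[\Lambda](x)=\frac1q\sum_u\Lambda(x^u)$. These averages satisfy \eqref{sizes} with $r=\|x\|$. Define
$$E_n=[\Phi],\qquad F_n=[\Psi],\qquad H_n=[\alpha]E_n+[\beta]F_n .$$
Each $x_p^u$ has the single nonzero entry $(1,z_p)$. So $E_n(x_p)=0$, $F_n(x_p)=z_p$ and $H_n(x_p)=z_p^{n-1}z_p=1$. From \eqref{sizes} we get \eqref{EF} and
$$|H_n|\le n!\,re^{2r}(|E_n|+|F_n|).$$
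This proves \eqref{Hn} when $n!\le e^R$.

\medskip

Suppose now that $e^R<n!$. Choose $t$ with $Lt=x$ and $\|t\|=r$. Two distinct members of $S_n$ agree at no more than $n$ points of $\mathbb{F}_q$. We apply Lemma \ref{merge} to $(t,zt)$ and $\pi^u$, with $s=2r$, and average over $u$. This gives
\begin{equation}\label{close}
\big|[\Lambda](x)-\Lambda(t,zt)\big|\le2\,n!\,e^{4r+4}\cdot\frac nq\cdot2r^2\le\epsilon re^{5r}.
\end{equation}
By \eqref{close}, \eqref{sizes} and the identity in Lemma \ref{identity},
$$|H_n(x)-\Theta(t,zt)|\le4\,n!\,\epsilon re^{8r}.$$
By \eqref{close} and the inequality in Lemma \ref{identity},
$$|\Theta(t,zt)|\le re^{2r}\big(|E_n(x)|+|F_n(x)|\big)+2\epsilon re^{8r}.$$
By \eqref{eps}, the two error terms add up to at most
$$6\,n!\,\epsilon re^{8R}\le\tfrac12(n!)^{-11}re^{8R}\le\tfrac12re^{-3R}.$$
So \eqref{Hn} holds in this case too.
\end{proof}

\begin{thm}\label{example}
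On $X=(\sum_{n\ge3}X_n)_1$ there are entire functions $f_1,f_2,f_3$ such that
$$\tfrac16e^{-6\|x\|}\le\max_i|f_i(x)|\le3e^{8\|x\|}\qquad(x\in X),$$
but $f_1g_1+f_2g_2+f_3g_3=1$ has no solution in $A_u(B)$. In particular it has no solution in $H_b(X)$, nor in $H^\infty(rB)$ for any $r>1$.
\end{thm}

\begin{proof}
For $x=(x_n)_n\in X$ write $r_n=\|x_n\|$ and $R=\|x\|=\sum r_n$. Evaluating $E_n,F_n,H_n$ at $x_n$, put
$$E=\prod_nE_n,\qquad E^{(n)}=\prod_{l\ne n}E_l,\qquad F=\sum_nF_nE^{(n)},\qquad H=\sum_nH_n\,(E^{(n)})^2 .$$
By \eqref{EF} and \eqref{Hn}, the products and series converge absolutely, and $E,F,H$ are bounded on bounded sets. In particular $|E|,|E^{(n)}|\le e^R$ and $|F|\le Re^R$. Each of $E,F,H$ is the pointwise limit of its compositions with the projections onto the first finitely many summands. These compositions are entire and uniformly bounded on bounded sets, so $E,F,H$ are entire. Let
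$$f_1=E,\qquad f_2=F,\qquad f_3=1-H .$$

\medskip

\textbf{Step 1} We prove the two bounds.

\medskip

Let $F^{(n)}$ be the value of $F$ at the point obtained from $x$ by replacing $x_n$ by $0$. Then $F=F_nE^{(n)}+E_nF^{(n)}$, so $F_n(E^{(n)})^2=FE^{(n)}-EF^{(n)}$. Also $E_n(E^{(n)})^2=EE^{(n)}$. Hence
$$(|E_n|+|F_n|)\,|E^{(n)}|^2\le(1+R)e^R|E|+e^R|F|\le e^{2R}(|E|+|F|).$$
Multiplying \eqref{Hn} by $|E^{(n)}|^2$ and summing over $n$, we obtain
$$|H|\le Re^{5R}(|E|+|F|)+\tfrac12Re^{-R}\le e^{6R}(|E|+|F|)+\tfrac12 .$$
The upper bound follows, because $|E|+|F|\le e^{2R}$. Since $1\le|f_3|+|H|$, we also have $\frac12\le3e^{6R}\max_i|f_i|$, which is the lower bound.

\medskip

\textbf{Step 2} We show that there is no solution in $A_u(B)$.

\medskip

A solution would extend continuously to $\overline B$. For $p\in S_n$, the functions $f_1,f_2,f_3$ take the values $0,z_p,0$ at the point $x_p\in X_n\subset X$. So $z_pg_2(x_p)=1$ for all $n$ and all $p\in S_n$. Choose a polynomial $G$ with $|G-g_2|\le\frac12$ on $\overline B$. Then $\operatorname{Re}\big(z_pG(x_p)\big)\ge\frac12$ for all $p$. For $n\ge\deg G+2$ this contradicts Lemma \ref{block}(a).
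\end{proof}

\begin{re}
Let $r_k(\delta)$ be the supremum of those $r\le1$ for which, in every Banach space, all data as in Theorem \ref{main} admit a solution of \eqref{bezout} in $H^\infty(rB)$. \textit{For $k\ge3$ and $\delta<1/18$,
$$\frac1{12k\lceil\log_2(4/\delta)\rceil^k}\le r_k(\delta)\le\frac{14}{\log(1/(18\delta))}.$$}
The first inequality is Theorem \ref{main}. For the second, define $R$ by $\delta=e^{-14R}/18$ and take the functions $\frac13e^{-8R}f_i(Rx)$ from Theorem \ref{example}, together with $k-3$ zero functions. They admit no solution in $H^\infty(rB)$ when $r>1/R$.
\end{re}

\begin{re}
The radius in Remark \ref{spectrum} must also grow like a power of the degree. \textit{For $k\ge3$ and $d\ge40$, the number $6kd^k$ cannot be replaced by $d/40$.} By Theorem \ref{example}, some character $\varphi$ of $A_u(B)$ vanishes on $f_1,f_2,f_3$. Let $R=d/40$, and let $P_i$ be the Taylor polynomial of degree $d$ of $f_i$. On $RB$ we have $|f_i-P_i|\le3e^{16R}2^{-d}$, and the same bound holds for $|\varphi(P_i)|$. Therefore, on $RB$,
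$$\max_i|P_i-\varphi(P_i)|\ge\tfrac16e^{-6R}-6e^{16R}2^{-d}>0 .$$
\end{re}

\begin{re}
For $k\ge3$, Theorems \ref{entire} and \ref{example} place the order at which H\"ormander's theorem ceases to hold in all Banach spaces between $1/k$ and $1$. We do not know whether it equals $1$, or whether $r_k(\delta)$ is comparable to $1/\log(1/\delta)$. Our example uses three functions, and we have no analogue of it for two.
\end{re}

\end{document}
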